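# A short proof of the Exner–Turek gap theorem for the dilated honeycomb network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Turek showed that the spectral gaps of a honeycomb quantum graph with edge lengths $a,b,b$ are governed by the Diophantine type of $a/b$. We prove their main theorem, with a better and optimal constant, from one test point and one elementary inequality. The same method gives the exact threshold for their second gap condition. This corrects their companion theorem, which is false as stated.

## 1. Results and previous work

Consider the honeycomb graph in which one edge of length $a$ and two edges of length $b$ meet at each vertex. Let $H=-d^2/dt^2$ with $\delta$-coupling of strength $\alpha\in\mathbb R$: functions are continuous, and at each vertex the outgoing derivatives sum to $\alpha$ times the value.

A *gap* is a bounded component of $\mathbb R\setminus\sigma(H)$. For $k>0$ with $\sin ak\,\sin bk\ne0$, put
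$$T=\cot ak+2\cot bk+\frac{\alpha}{k}.$$
The two gap conditions of [1] are
$$\text{GC1:}\quad |T|>\frac1{|\sin ak|}+\frac2{|\sin bk|},\qquad\qquad
\text{GC2:}\quad |T|<\frac1{|\sin ak|}-\frac2{|\sin bk|}.$$
A condition *generates* a gap if it holds at some $k$ with $k^2$ in that gap.

Put $\theta=a/b$, and for integers $m,n$ let
$$d=d(m,n)=n(m-n\theta),\qquad \gamma=\inf_{m\in\mathbb Z,\ n\ge1}|d|.$$
The number $\theta$ is *badly approximable* if $\gamma>0$. It is *Last admissible* if it is irrational and $\gamma=0$.

**Theorem 1.**

1. If $\theta$ is rational or Last admissible, GC1 generates infinitely many gaps for every $\alpha\neq0$.
2. If $\theta$ is badly approximable, GC1 generates infinitely many gaps when
$$|\alpha|>\frac{\pi^2}{2}\min\Big\{\frac2a,\frac1b\Big\},$$
and no gap when
$$|\alpha|\le\alpha_0:=\frac{\min\{\gamma,\ b/a\}}{a+b}.$$

This contains the main theorem of Exner and Turek [1, Theorem 4.1], which has $4\pi/\sqrt5\approx5.62$ in place of $\pi^2/2\approx4.93$. All numbering refers to the arXiv version of [1].

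Throughout, $s=1$ if $\alpha\ge0$ and $s=-1$ if $\alpha<0$. For irrational $\theta$, the one-sided Markov constants of [3] are
$$\mu_+=\liminf_{n\to\infty}n(\lceil n\theta\rceil-n\theta),\qquad
\mu_-=\liminf_{n\to\infty}n(n\theta-\lfloor n\theta\rfloor).$$
Thus $\mu_\pm$ is the lower limit of $|d|$ over the pairs with $\pm d>0$.

**Theorem 2.**

1. If $\theta$ is rational, GC2 generates at most finitely many gaps.
2. If $\theta$ is badly approximable and $|\alpha|\le\alpha_0$, GC2 generates no gap.
3. Let $\theta$ be irrational and put
$$\alpha_2=\frac{3\pi^2\mu_s}{4a+2b}.$$
Then GC2 generates infinitely many gaps if $|\alpha|>\alpha_2$, and at most finitely many if $|\alpha|<\alpha_2$.

Parts 1 and 2 are [1, Corollary 4.5]. Part 3 replaces [1, Theorem 4.6]. In Section 5 we show that each assertion of that theorem holds for at least one sign of $\alpha$, but can fail for the other.

### Previous proofs

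The only proof of the honeycomb theorem that I know is the original one. It uses a $4\times4$ determinant, a two-variable minimisation, a sign analysis of cotangents, the local minima of an auxiliary function, and Hurwitz's theorem. It also assumes that good rational approximations can be chosen on a prescribed side of $\theta$, which is not always possible. Its treatment of GC2 takes several more pages and six auxiliary statements.

The shortest related argument I know is Exner's for the rectangular lattice [2, Theorem 3.2], refined in [3] and extended to cuboidal lattices in [4]. It can be adapted to GC1. It locates two families of local minima, approximates both $\theta$ and $1/\theta$, and treats the arithmetic cases separately. Those lattices have no analogue of GC2.

I borrow from [2] the half-angle form (3) of the gap condition, and with it the idea of looking near Dirichlet eigenvalues. The reduction to vertex values in Section 2 is standard [7, 8].

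### What is new

We work with a *pair* of Dirichlet eigenvalues, one for each edge length.

- One test point attached to the pair gives all the existence statements of Theorem 1, for both signs of $\alpha$.
- One inequality, valid at all positive energies, gives the absence of gaps for both GC1 and GC2.

The proofs need no local minima, no passage to $1/\theta$, and no Hurwitz theorem. To my knowledge, the optimal constant in Theorem 1, the threshold $\alpha_2$, and the counterexamples are also new.

### Standard facts used

Nothing from [1] is assumed. We use two textbook facts.

**(F) Floquet theory** [5, Chapter 4]. The set $\sigma(H)$ is bounded below, unbounded above, and a locally finite union of compact intervals. A number $E$ belongs to it exactly when $-\psi''=E\psi$ has a nonzero Bloch solution. This means a solution that satisfies the vertex conditions and is multiplied by unimodular constants $z_1,z_2$ under the two generating translations.

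**(C) Continued fractions** [6]. The convergents of an irrational $\theta$ satisfy $|d|<1$ and lie alternately below and above $\theta$. In particular, $\mu_\pm\le1$.

## 2. The gap conditions

Let $\sin ak\,\sin bk\neq0$. On an edge $[0,\ell]$, the solution of $-\psi''=k^2\psi$ with end values $f,g$ is
$$\frac{f\sin k(\ell-t)+g\sin kt}{\sin k\ell}.$$
Its derivative at $0$ is $k(g-f\cos k\ell)/\sin k\ell$. A Bloch solution is therefore determined by its values $f,g$ at the ends of one $a$-edge, and the vertex conditions read
$$Tf=wg,\qquad Tg=\bar wf,\qquad\text{where}\quad w=\frac1{\sin ak}+\frac{z_1+z_2}{\sin bk}.$$
A nonzero solution exists exactly when $|T|=|w|$. As $z_1,z_2$ vary, $w$ fills the closed disc with centre $1/\sin ak$ and radius $2/|\sin bk|$. So $k^2\notin\sigma(H)$ exactly when the circle of radius $|T|$ about $0$ misses this disc, that is, when GC1 or GC2 holds.

Each gap is bounded, and by (F) only finitely many gaps meet a bounded set. Hence *a condition generates infinitely many gaps if and only if it has arbitrarily large solutions $k$.*

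## 3. Proof of Theorem 1

To integers $m,n\ge0$ attach the points $A=m\pi/a$ and $B=n\pi/b$. They satisfy
$$B(A-B)=\frac{\pi^2}{ab}\,d.\tag{1}$$
Every $k>0$ with $\sin ak\,\sin bk\ne0$ can be written uniquely as
$$k=A+\frac{sx}{a}=B+\frac{sy}{b},\qquad x,y\in(0,\pi),\quad m,n\ge0.\tag{2}$$
Then $sT=\cot x+2\cot y+|\alpha|/k$, which always exceeds $-1/\sin x-2/\sin y$. So GC1 says that $sT>1/\sin x+2/\sin y$. Since $1/\sin x-\cot x=\tan(x/2)$,
$$\text{GC1}\iff \Phi(k):=k\Big(\tan\frac x2+2\tan\frac y2\Big)<|\alpha|.\tag{3}$$

### Infinitely many gaps

Take any sequence of pairs $(m,n)$ with $n\to\infty$ and $d$ bounded. By (1), $A-B=O(1/n)$. Test (3) at
$$k=\max\{A,B\}+n^{-2}\quad\text{if } s=1,\qquad\quad k=\min\{A,B\}-n^{-2}\quad\text{if } s=-1.$$
For large $n$, (2) holds with this pair. Up to errors $O(n^{-2})$, the point $(x,y)$ equals $(0,\,b|A-B|)$ if $sd\ge0$, and $(a|A-B|,\,0)$ if $sd\le0$. Therefore, by (1),
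$$\Phi(k)=B\Big(\frac x2+y\Big)+o(1)=
\begin{cases}\pi^2|d|/a+o(1),& sd\ge0,\\[2pt] \pi^2|d|/(2b)+o(1),& sd\le0.\end{cases}\tag{4}$$

If $\theta$ is rational or Last admissible, we can choose the pairs with $d\to0$. Then $\Phi(k)\to0$, which proves part 1.

If $\theta$ is irrational, (C) gives pairs with $|d|<1$ and with whichever sign of $d$ we prefer. So GC1 has arbitrarily large solutions once $|\alpha|>\min\{\pi^2/a,\ \pi^2/(2b)\}$. This is the first claim of part 2.

### No gaps

**Lemma.** Let $\gamma>0$, $k>0$ and $m,n\ge0$. Suppose that $x=a|k-A|$ and $y=b|k-B|$ lie in $(0,\pi)$, and that $k\tan(x/2)$ and $k\tan(y/2)$ are both less than $\alpha_0$. Then $m=n=0$.

*Proof.* Both $k$ and $A$ are at most $\pi k/(\pi-x)$. This is clear if $A\le k$. Otherwise $aA\ge\pi$, so $k=A-x/a\ge A(1-x/\pi)$.

Using $\sin(x/2)\ge x/\pi$ and $\cos(x/2)\le(\pi-x)/2$, we get
$$|k^2-A^2|=\frac xa\,(k+A)\le\frac{2\pi k}{a}\cdot\frac{x}{\pi-x}\le\frac{\pi^2}{a}\,k\tan\frac x2<\frac{\pi^2\alpha_0}{a}.$$
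Likewise $|k^2-B^2|<\pi^2\alpha_0/b$. Adding the two bounds gives
$$|A^2-B^2|<\min\Big\{\frac{\pi^2\gamma}{ab},\ \frac{\pi^2}{a^2}\Big\}.$$
If $n\ge1$, then (1) gives $|A^2-B^2|\ge B|A-B|\ge\pi^2\gamma/(ab)$, a contradiction. So $n=0$. Then $A<\pi/a$, so $m=0$. ∎

Now let $|\alpha|\le\alpha_0$ and suppose that GC1 holds at $k$. By (3) and the Lemma, $m=n=0$ in (2). This forces $\alpha>0$, $x=ak$ and $y=bk$. Thus $\Phi$ is increasing on $(0,k]$, and GC1 holds on that whole interval.

For $\alpha>0$ there is also no spectrum in $(-\infty,0]$. Indeed, over one period cell a nonzero Bloch solution satisfies
$$E\int|\psi|^2=\int|\psi'|^2+\alpha\sum_{\text{vertices}}|\psi|^2>0.$$
Hence $k^2<\inf\sigma(H)$, so $k^2$ lies in no gap. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Keep $B$ and $y$ as in (2), but now take $A=m\pi/a$ on the other side of $k$:
$$k=A-\frac{sx}{a}=B+\frac{sy}{b},\qquad x,y\in(0,\pi),\quad m,n\ge0.\tag{5}$$
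Then $sT=-\cot x+2\cot y+|\alpha|/k$. Put $u=\tan(x/2)$ and $v=\tan(y/2)$. We have $1/\sin x-\cot x=u$ and $1/\sin x+\cot x=1/u$, and likewise for $y$. Hence
$$\text{GC2}\iff 2v-u<\frac{|\alpha|}{k}<\frac1u-\frac2v.\tag{6}$$

### Necessary conditions

Suppose (6) holds. Its right inequality gives $v>2u$. Its left inequality then gives
$$3u<\frac32\,v<\frac{|\alpha|}{k}.\tag{7}$$
If $\gamma>0$ and $|\alpha|\le\alpha_0$, the Lemma yields $A=B=0$. This is impossible, because $k$ lies strictly between $A$ and $B$. Part 2 follows.

In general, (5), (7) and the bounds $x<2u$, $y<2v$ give
$$0<s(A-B)=\frac xa+\frac yb<\frac{4a+2b}{3ab}\cdot\frac{|\alpha|}{k}.\tag{8}$$
If $\theta$ is rational, the nonzero values of $A-B$ are bounded away from $0$. So $k$ is bounded, which proves part 1.

Suppose $\theta$ is irrational and GC2 has solutions $k\to\infty$. Then $n\to\infty$ and $B/k\to1$, so (1) and (8) give
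$$0<sd\le\frac{(4a+2b)|\alpha|}{3\pi^2}+o(1).$$
Thus $|\alpha|\ge\alpha_2$.

### Sufficiency

Let $|\alpha|>\alpha_2$. Choose pairs with $n\to\infty$ and $0<sd\to\mu_s$. Fix $r>2$, and let $k$ be the point between $A$ and $B$ at which $y=rx$. Then
$$x=\frac{ab\,|A-B|}{ra+b}\to0.$$
By (1),
$$k(2v-u)\to\frac{(r-\frac12)\,\pi^2\mu_s}{ra+b},\qquad\qquad
\frac1u-\frac2v\sim\frac{2-4/r}{x}\to+\infty.$$
The first limit tends to $\alpha_2$ as $r\downarrow2$. So for $r$ close enough to $2$, (6) holds for all large $n$ in the sequence. This proves part 3. ∎

## 5. Sharpness and counterexamples

Nothing in this section is needed for the proofs above.

### The exact threshold for GC1

The following is the analogue of the rectangular-lattice threshold in [3].

**Proposition 3.** Let $\theta$ be irrational and put $\alpha_1=\pi^2\min\{\mu_s/a,\ \mu_{-s}/(2b)\}$. Then GC1 generates infinitely many gaps if $|\alpha|>\alpha_1$, and at most finitely many if $|\alpha|<\alpha_1$.

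*Proof.* The first claim follows from (4). Conversely, (3) gives $k(x/2+y)<|\alpha|$, and (2) gives $s(A-B)=y/b-x/a$. Hence
$$-\frac{2|\alpha|}{a}<sk(A-B)<\frac{|\alpha|}{b}.$$
Along solutions $k\to\infty$, (1) turns this into
$$-2b|\alpha|-o(1)\le\pi^2sd\le a|\alpha|+o(1).$$
Passing to a subsequence on which $d$ has constant sign gives $|\alpha|\ge\alpha_1$. ∎

### The companion theorem of [1]

Theorem 4.6 of [1] asserts that GC2 generates infinitely many gaps in two cases:

- (a) $\theta$ is Last admissible and $\alpha\ne0$;
- (b) $\theta$ is badly approximable and $|\alpha|\ge4\pi/(\sqrt5\,a)$.

By Theorem 2, each assertion holds for at least one sign of $\alpha$. In case (a), $\min\{\mu_+,\mu_-\}=0$. In case (b), Hurwitz's theorem gives $\min\{\mu_+,\mu_-\}\le1/\sqrt5$, and $3\pi^2/4<4\pi$.

For both signs and every irrational $\theta$, the condition $|\alpha|>3\pi^2/(4a+2b)$ suffices, since $\mu_\pm\le1$. The original assertions, however, are false.

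**Counterexample to (a).** We use two more facts from [6]. The $j$-th convergent of $[c_0;c_1,c_2,\dots]$ satisfies
$$\frac1{c_{j+1}+2}<(-1)^{j+1}d<\frac1{c_{j+1}}.$$
Also, by Legendre's theorem, $|d|<1/2$ implies that $m/n$ equals a convergent.

Take $c_j=j$ for odd $j$ and $c_j=1$ for even $j$. Then $\mu_-=0$, so $\theta$ is Last admissible, while $\mu_+\ge1/3$. By Theorem 2, GC2 generates at most finitely many gaps for $0<\alpha<\pi^2/(4a+2b)$.

**Counterexample to (b).** Let $N\ge3$ be an integer and let $\tau\in(N-1,N)$ be the larger root of $t^2-Nt+1$. As a quadratic irrational, $\tau$ is badly approximable. We claim that
$$\mu_-(\tau)\ge1-\frac2N.\tag{9}$$

Put
$$Q(m,n)=m^2-Nmn+n^2=(m-n\tau)(m-n/\tau),$$
and suppose that $Q$ takes the value $-h<0$ at positive integers. We apply the classical root-flipping descent. Choose such a pair with $m+n$ minimal and, by symmetry, $m\ge n$. The second root of the polynomial $Q(t,n)+h$ is $Nn-m=(n^2+h)/m$. It is a positive integer, so by minimality it is at least $m$. Both roots are therefore at least $n$, and
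$$0\le Q(n,n)+h=h-(N-2)n^2.$$
Thus $h\ge N-2$.

For any $n\ge1$ and $m=\lfloor n\tau\rfloor$ we have $Q(m,n)<0$. Hence
$$n(n\tau-m)=\frac{n\,|Q(m,n)|}{m-n/\tau}>\frac{N-2}{N},$$
which proves (9).

Now take $N=20$ and $\theta=\tau=10+\sqrt{99}$. For $\alpha<0$,
$$a\alpha_2\ge\frac{2.7\,\pi^2}{4+2/\theta}>6>\frac{4\pi}{\sqrt5}.$$
So (b) fails at $\alpha=-6/a$.

### Optimality of the constant in Theorem 1

Let $\alpha<0$ and $\theta=\tau+M$, where $M$ is a positive integer. The constants $\mu_\pm$ are positive and do not depend on $M$. For large $M$, therefore,
$$\alpha_1=\frac{\pi^2}{a}\min\Big\{\mu_-,\ \frac{\theta\mu_+}{2}\Big\}=\frac{\pi^2\mu_-}{a}
\ge\Big(1-\frac2N\Big)\frac{\pi^2}{2}\min\Big\{\frac2a,\frac1b\Big\}.$$
Since $N$ is arbitrary, Proposition 3 shows that $\pi^2/2$ cannot be lowered.

### A finite, nonzero number of gaps

The last question in [1] asks whether the number of gaps can be finite and nonzero. For rectangular lattices this was answered in [3]. Here is a honeycomb example.

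Take $\theta=10+\sqrt2$ and $\alpha=1/a$. From $|m^2-2n^2|\ge1$ we get $\mu_\pm\ge1/(2\sqrt2)$. Since $b<a$, both $\alpha_1$ and $\alpha_2$ are at least $\pi^2/(4\sqrt2\,a)>\alpha$. So there are finitely many gaps.

As $k\downarrow\pi/a$,
$$\Phi(k)\to\frac{2\pi}{a}\tan\frac{\pi}{2\theta}<\frac{0.9}{a}<\alpha,$$
so the energies just above $(\pi/a)^2$ are not in the spectrum. Testing the quadratic form of $H$ with $\sin(\pi t/a)$ on a single $a$-edge gives $\inf\sigma(H)\le(\pi/a)^2$. Those energies therefore lie in a gap.
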